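# On the transformations of the hypergeometric series that contain a free parameter

Claude

*Autonomous unpublished manuscript*

**§1.** The series
$$F(a,b;c;x)=1+\frac{ab}{1\cdot c}\,x+\frac{a(a+1)\,b(b+1)}{1\cdot2\cdot c(c+1)}\,x^2+\cdots$$
satisfies Euler's relation $F(a,b;c;x)=(1-x)^{c-a-b}F(c-a,c-b;c;x)$ (*Specimen transformationis singularis serierum*, E710). Pfaff, Gauss, Kummer and Goursat added further relations. All of these are identities in $x$, and all can be found from the differential equation.

Now fix the argument, and let $a,b,c$ be linear functions of a parameter $t$, with rational slopes. The differential equation no longer applies directly, and there are infinitely many slopes to consider. Which algebraic relations, with Gamma functions as coefficients, hold among such functions of $t$?

**§2.** Leave aside the series whose equation is elementary and those that are summable in closed form. I shall prove that there is **one finite set of algebraic numbers, the same for all parameters and slopes**, with the following property. At arguments outside this set, any number of these series and their derivatives are algebraically independent, unless two of them are linked by the classical transformations.

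The finite set cannot be dispensed with. For $\xi=(11+\sqrt{-7})/16$ and $n=0,1,2,\dots$ we shall find
$$F(-3n,\,3n+1;\,4n+2;\,2\xi)=(1-\xi)^n\,\frac{(3n)!\,(4n+1)!}{n!\,(6n+1)!}\;F(-n,\,3n+1;\,6n+2;\,\xi),\tag{1}$$
and this comes from a transformation that is not classical. The exact statements are collected in §§26–27.

**§3.** The closest earlier work is of two kinds. For a variable argument, Vidūnas (*Algebraic transformations of Gauss hypergeometric functions*, arXiv:math/0408269) completed Goursat's list of the formulas in which one argument is a rational function of the other. Polynomial relations in $x$, with fixed parameters and no change of variable, are treated in arXiv:2612.06927.

For a fixed argument, the closed forms of a single series have been studied by Ebisu (arXiv:1308.5588), by Iwasaki (*Hypergeometric series with gamma product formula*), and by Beukers and Forsgård (arXiv:2004.08117). The last two papers show that such evaluations require two critical values of Euler's integrand to coincide. The ratio of these values is also my main tool.

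I know of no earlier determination of the relations between different series at fixed arguments. Two new steps are needed. If the critical values differ, an identity at one argument propagates to all arguments (§§11–14). If they coincide, the identity can be moved in a direction taken from a finite list, and this either separates the values or confines the argument to a finite set (§§16–20).

**§4.** After rescaling $t$, the slopes are integers. Put
$$s=(s_1,s_2,s_3,s_4)=(b,\ c-b,\ -a,\ a-c)=\alpha+tk,$$
where $\alpha\in\mathbb C^4$ and $0\ne k\in\mathbb Z^4$ both have sum zero. Call this line *elementary* if some $s_i$ is a constant integer, or if two of $c,\ c-a-b,\ b-a$ are constants in $\frac12+\mathbb Z$. The differential equation is then solvable by quadratures.

From now on a *series* means a non-elementary line together with an argument $x\ne0,1$. Where $F$ itself is used, any branch may be taken, and $c$ must not be a constant integer $\le0$. “Almost all” means “all but countably many”.

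For almost all $t$ the projective monodromy group of the hypergeometric equation is irreducible, is not dihedral, and contains a local monodromy of infinite order. It is therefore Zariski dense in $PGL_2$.

**§5.** Regard $l_1=u,\ l_2=1-u,\ l_3=1-xu,\ l_4=1$ as linear forms, with zeros $u_i=0,1,1/x,\infty$. For a polynomial $p$ of degree at most 2, regarded as a quadratic form, write
$$U=\prod l_i^{s_i},\qquad \langle p\rangle=\int U\,\frac{p\,du}{l_1l_2l_3}.$$
The exact form $dU$ corresponds to
$$q_s=b-\bigl(c+(b-a)x\bigr)u+(c-a)x\,u^2 .$$
The value of $q_s$ at $u_i$ is $s_i$ times a factor that depends only on $x$ and does not vanish for $x\neq0,1$. Let $H_s$ be the two-dimensional space of quadratic forms modulo $q_s$.

If no $s_i$ is an integer, integration is a perfect pairing between $H_s$ and the first locally finite twisted homology of $\mathbb P^1\setminus\{u_i\}$. Divergent integrals are defined by analytic continuation in $s$. (See Deligne and Mostow, Publ. Math. IHÉS 63, §2, or Aomoto and Kita, *Theory of Hypergeometric Functions*, Ch. 2.)

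Let $y$ be the column with entries $\langle l_3\rangle,\langle l_1\rangle$. For the path from 0 to 1,
$$y=\frac{\Gamma(b)\Gamma(c-b)}{\Gamma(c)}\binom{F}{F'/a},\qquad F'=\partial_xF .$$
For every cycle,
$$\partial_xy=By,\qquad B=\begin{pmatrix}0&a\\[2pt] \dfrac{b}{x(1-x)}&\dfrac{(a+b+1)x-c}{x(1-x)}\end{pmatrix}.\tag{2}$$
Note that $B=B_0+tB_1$ is a *polynomial* in $t$.

Each class in $H_s$ has a unique representative divisible by a prescribed $l_j$. Raising $s_i$ by one and lowering $s_j$ by one multiplies $U$ by $l_i/l_j$. This gives an isomorphism from the new space to $H_s$, sending $l_jg$ to $l_ig$ for each linear form $g$. The shift by $k$ is a composite of such steps with $k_i>0>k_j$. Hence
$$y(t+1)=A(t,x)\,y(t),\tag{3}$$
where $A$ is rational in $t,x,\alpha$ and lies in $GL_2(\mathbb C(t))$ for each $x\ne0,1$.

**§6.** A *Gamma product* is a nonzero meromorphic function $\gamma$ on $\mathbb C$ such that $\gamma(t+n)/\gamma(t)$ is rational for some $n\ge1$. Let $\mathcal G$ be the field these functions generate. It contains $t$, all exponentials, all meromorphic functions of integer period, and $\Gamma$ of any nonconstant linear function with rational slope.

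A series is *summable* if some iterate of (3) leaves invariant a line defined over $\mathbb C(t)$. That iterate then has a solution which is a Gamma product times a rational vector.

Mark the quantities of a second series with a tilde. A *transformation* from the first series to the second is a matrix $R\in GL_2(\mathbb C(t))$, taken up to a scalar, such that
$$R(t+1)A(t)=\mu(t)\,\tilde A(t)R(t),\qquad \mu\in\mathbb C(t).\tag{4}$$
For a suitable Gamma product $\gamma$, the map $y\mapsto\gamma Ry$ then carries solutions to solutions.

The *classical pull-backs* are those of degree 1, which contain the formulas of Euler and Pfaff, and the following ones. Exponent differences are read up to sign and up to integers.

| degree | below | above |
|---|---|---|
| 2 | $(\frac12,p,q)$ | $(p,p,2q)$ |
| 3 | $(\frac12,\frac13,p)$ | $(\frac12,p,2p)$ |
| 3 | $(\frac13,\frac13,p)$ | $(p,p,p)$ |
| 4 | $(\frac12,\frac13,p)$ | $(\frac13,p,3p)$ |
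| 4 | $(\frac12,\frac14,p)$ | $(p,p,2p)$ |
| 6 | $(\frac12,\frac13,p)$ | $(p,p,4p)$ or $(2p,2p,2p)$ |

Two series with arguments $x_0,\tilde x_0$ are *classically related* if there are rational functions $\varphi,\tilde\varphi$ such that:

- $\varphi(x_0)=\tilde\varphi(\tilde x_0)$;
- for almost all $t$, the two projective monodromy representations are classical pull-backs, by $\varphi$ and $\tilde\varphi$, of that of a single second-order Fuchsian equation with three singular points.

Comparing monodromy in this way allows for contiguity and for a change of solution.

**§7.** I use the following facts about difference systems over $\mathbb C(t)$ (van der Put and Singer, *Galois Theory of Difference Equations*, Ch. 1 and §4.1).

- A fundamental matrix of germs of sequences generates a Picard–Vessiot ring.
- The invariants of the Galois group in this ring are the rational functions.
- Subspaces of solutions stable under the group correspond to invariant subspaces over $\mathbb C(t)$.
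- Some iterate of the system has connected Galois group.

A connected subgroup of $GL_2$ with no invariant line contains $SL_2$. So the Galois group of a non-summable series contains $SL_2$. A transformation of such a series into itself acts on solutions by an element of $PGL_2$ that commutes with this group, and so is trivial. Thus *a non-summable series has at most one transformation into a given series*.

This has a consequence that will be used repeatedly. Let two systems depend rationally on a point $z$ of an irreducible curve. Suppose that the first is non-summable for almost all $z$, and that a transformation $R_z$ exists for uncountably many $z$. *Then $R_z$ is given, for almost all $z$, by one matrix rational in $t$ and $z$.*

Indeed, write $R_z$ with coprime polynomial entries. For each bound on their degrees, the pairs $(z,R_z)$ form a constructible set. For some bound this set dominates the curve. Its general fibre is one point, so it contains the graph of a rational map.

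**§8.** Put $\psi=\prod l_i^{k_i}$, so that $d\log\psi=q_k\,du/(l_1l_2l_3)$. The two roots $v_1,v_2\in\mathbb P^1$ of $q_k$ will be called the *saddles*. The point $u_i$ is a saddle exactly when $k_i=0$. Hence the values $\lambda_j=\psi(v_j)$ are finite and nonzero, and we may put
$$\rho=\rho_k(x)=\lambda_1/\lambda_2 .$$
Renumbering the saddles inverts $\rho$. The sum $\rho+1/\rho$ is a rational function of $x$ with rational coefficients, and $\rho_{nk}=\rho_k^{\,n}$.

Choose $i$ with $k_i\ne0$, and call $l_i,\ ul_i$ a *good basis* of $H_s$. As $t\to\infty$ we have $q_s/t\to q_k$. Each step of §5 then tends to multiplication by its quotient of linear forms, on the space of quadratic forms modulo $q_k$. So in a good basis *the matrix of (3) tends to an invertible limit with eigenvalues $\lambda_1,\lambda_2$.*

**§9.** Suppose that the saddles are distinct at $x_0$, and let $\mathcal O$ be the ring of holomorphic functions on a small disc about $x_0$. A saddle $v_j$ is then of one of two kinds. Either it is a nondegenerate critical point of $\psi$ different from the $u_i$, and we put $d_j=\frac12$. Or it is a point $u_i$ at which $\psi$ is unramified, and we put $d_j=s_i$, which is a constant non-integer.

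Integrate over a short arc of steepest descent through $v_j$ in the first case, and starting from $v_j$ in the second. Watson's lemma gives an expansion
$$\langle p\rangle\sim\lambda_j^{\,t}\,t^{-d_j}\bigl(c_j\,p(v_j)+O(1/t)\bigr),$$
in which the bracket lies in $\mathcal O[[1/t]]$ and $c_j$ has no zero. The free ends of the arc contribute exponentially small terms, so these expansions satisfy (2) and (3) formally.

Write the two formal solutions as $\lambda_j^{\,t}t^{-d_j}\phi_j$, and let $\Phi=(\phi_1,\phi_2)$. In a good basis the leading terms are evaluations at two distinct points, and so are independent. Thus $\Phi$ is invertible over $\mathcal O((1/t))$, and
$$\partial_x\Phi=B\Phi-t\,\Phi L,\qquad A(t)\Phi(t)=\Phi(t+1)D,\tag{5}$$
where $L=\operatorname{diag}(\lambda_j'/\lambda_j)$ and $D=\operatorname{diag}\bigl(\lambda_j(1+1/t)^{-d_j}\bigr)$.

The leading terms of the first equation show that each $\lambda'_j/\lambda_j$ is an eigenvalue of $B_1$. The resulting equation for $\det\Phi$ shows that $\operatorname{tr}L=\operatorname{tr}B_1$. Computing the discriminant of $B_1$, we obtain
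$$\Bigl(\frac{\rho'}{\rho}\Bigr)^2=\frac{\operatorname{disc}q_k}{x^2(1-x)^2}.\tag{6}$$
Here $\operatorname{disc}q_k=\bigl(k_1+k_2+(k_1+k_3)x\bigr)^2+4k_1k_4x$, which is not identically zero when $k\ne0$. So $\rho_k$ is not constant, and *the equation $\rho_k(x)=1$ has finitely many roots, all algebraic.*

**§10.** Call a transformation *split* if both series have distinct saddles and, after renumbering, $R\phi_j$ is proportional to $\tilde\phi_j$ for $j=1,2$. By (4) and (5) this forces $\rho=\tilde\rho$.

*If $\rho\ne1$, every transformation is split.*

First, $\phi_1$ and $\phi_2$ span the only invariant lines of (3) over $\mathbb C((1/t))$. A third line, spanned by $\phi_1+f\phi_2$, would give $f(t+1)/f(t)\to1/\rho$. But this quotient tends to 1 for every nonzero Laurent series $f$.

Next, $R\phi_1$ and $R\phi_2$ span invariant lines of the second system, and the ratio of their multipliers tends to $\rho$. Express them in a good basis, and rescale them to have finite nonzero limits. This changes the multipliers by factors tending to 1. By §8, the multipliers tend to eigenvalues of the limit matrix. Hence $\tilde\rho=\rho^{\pm1}\ne1$, and the first observation applies to the second system as well. The same argument shows that $\tilde A$ cannot be the identity matrix.

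**§11.** The following remark is what carries information from one argument to all. Let $X$ be a vector over $\mathcal O((1/t))$ satisfying $\partial_xX=MX$, where $M$ has entries in $\mathcal O[t]$. *If $X$ is a polynomial in $t$ at $x=x_0$, it is a polynomial in $t$ for every $x$.*

In fact the equation shows, by induction, that all derivatives of $X$ at $x_0$ are polynomials in $t$. So the coefficient of each negative power of $t$ has zero Taylor series.

As a first application, *a series for which $\rho$ is not a root of unity is not summable.* Suppose otherwise, and replace $k$ by a multiple so that (3) itself has a rational invariant line. By §10 we may assume that $f(t)\phi_1(t,x_0)$ is a polynomial, for some $f\ne0$. By (5) and the remark, $f\phi_1$ is a polynomial for all $x$.

The ratio of the two entries of $\phi_1$ is therefore rational in $t$. Its expansion in $1/t$ has coefficients algebraic in $x$, because the factor $c_1$ of §9 cancels. So the ratio is algebraic in $t$ and $x$. For almost all $t$, equation (2) then has a line of solutions with finite monodromy orbit, contrary to §4.

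**§12.** Let $R_0$ be a split transformation at the arguments $x_0,\tilde x_0$, written with polynomial entries. Then
$$R_0\,\Phi(t,x_0)=\tilde\Phi(t,\tilde x_0)\,\Delta(t)$$
for a diagonal matrix $\Delta$ over $\mathbb C((1/t))$. By (6), the equation
$$\rho(x)=\tilde\rho(\tilde x)\tag{7}$$
defines near $x_0$ an algebraic function $\tilde x=\chi(x)$ with $\chi(x_0)=\tilde x_0$ and $\chi'(x_0)\neq0$. Put
$$R(t,x)=\tilde\Phi(t,\chi(x))\,\Delta(t)\,\Phi(t,x)^{-1}.$$
By (7), the matrix $L-\chi'\tilde L$ is a scalar $\nu(x)$. So (5) gives
$$\partial_xR=(\chi'\tilde B+t\nu)R-RB.\tag{8}$$
By §11, *$R$ is a polynomial in $t$ for every $x$.*

Relation (4) for $R$ says that $\Delta(t+1)D$ is proportional to $\tilde D\Delta(t)$. By (7) this condition does not depend on $x$, and it holds at $x_0$. Thus $R$ is a transformation for every $x$ near $x_0$. The argument is in the spirit of the Borg–Marchenko theorem, in which data at one point, known for all values of a parameter, determine a differential equation.

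Let $C$ be the irreducible algebraic curve containing the graph of $\chi$. By §11, the first series is non-summable at almost all points of $C$. By §7, therefore, $R$ is rational on $C$ up to a scalar. By (8), it is a projective gauge equivalence between the pull-backs to $C$ of the two systems (2). We have reached the following situation.

**(M)** *There is an irreducible curve $C$ through $(x_0,\tilde x_0)$ on which $\sigma(x)=\tilde\sigma(\tilde x)$, for some nonconstant rational functions $\sigma,\tilde\sigma$. For almost all $t$, the two projective monodromy representations have isomorphic pull-backs to $C$.*

Here one may take $\sigma=\rho+1/\rho$ and $\tilde\sigma=\tilde\rho+1/\tilde\rho$.

**§13.** I now show that *(M) implies a classical relation.* Let $\Omega$ be the Galois closure of $\mathbb C(C)$ over $\mathbb C(\sigma(x))$. Let $G$ be the finite group generated by $\operatorname{Gal}(\Omega/\mathbb C(x))$ and $\operatorname{Gal}(\Omega/\mathbb C(\tilde x))$. Its fixed field is $\mathbb C(x)\cap\mathbb C(\tilde x)$. By Lüroth's theorem this field has a generator $\varphi(x)=\tilde\varphi(\tilde x)$. In particular $\varphi(x_0)=\tilde\varphi(\tilde x_0)$.

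Fix $t$ outside a countable set. Remove finitely many points, so that all the coverings are unramified and no singular points remain. On the curve with function field $\Omega$, the two equations give one $PGL_2$-local system. It is isomorphic to its translates under both generating subgroups, and hence under all of $G$.

This local system has dense monodromy, so it has no nontrivial automorphism. The isomorphisms are therefore unique, and they form a descent datum. So both of the original local systems are pull-backs, by $\varphi$ and $\tilde\varphi$, of one local system $V$ on a punctured line.

Suppose a dense $PGL_2$-local system has $n$ nontrivial local monodromies. Each of them fixes exactly one line pointwise in the adjoint representation. By the Euler characteristic, $H^1(\mathbb P^1,j_*\mathrm{Ad})$ has dimension $2n-6$, where $j$ is the inclusion of the punctured line. This group injects into the corresponding group for any finite pull-back, because the trace splits the map. For $\varphi^*V$ the group is zero. Hence $V$ has exactly three singular points, and by Riemann's theorem it belongs to a hypergeometric equation.

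**§14.** It remains to make the usual count, as in §3 of Vidūnas's paper. One local monodromy of $V$ has infinite order. The other two have orders $2\le n_1\le n_2\le\infty$, not both equal to 2.

Let $d=\deg\varphi$. By the Hurwitz formula, at least $d+2$ points lie above the three singular points of $V$. Only three of them are singular. At each of the others, the ramification index is divisible by the order of the monodromy below. Thus
$$d-1\le\lfloor d/n_1\rfloor+\lfloor d/n_2\rfloor .$$
For $d>1$ the solutions are $d=n_1=2$ and
$$(d;n_1,n_2)=(3;2,3),\ (3;3,3),\ (4;2,3),\ (4;2,4),\ (6;2,3).$$
Equality holds in each case, so $\varphi$ is branched over the three points only. These are the quadratic covering and the coverings in Table 1 of that paper, which are the ones listed in §6. The same holds for $\tilde\varphi$.

Together with §§10 and 12, this proves that *two series joined by a transformation are classically related unless $\rho=\tilde\rho=1$.*

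**§15.** Conversely, *classically related series are joined by a transformation.* Take the normalization of a component of $\varphi(x)=\tilde\varphi(\tilde x)$ through $(x_0,\tilde x_0)$. For almost all $t$, the two systems (2) pull back to regular singular systems with the same dense projective monodromy. So there is a unique rational projective gauge equivalence $R(t)$ between them.

By the constructibility argument of §7, $R(t)$ is rational in $t$. The matrix $\tilde A^{-1}R(t+1)A$ is another such equivalence, so uniqueness gives (4). Both systems are nonsingular above $(x_0,\tilde x_0)$. Hence $R$ is holomorphic there as a map to $PGL_2$, and can be evaluated there.

**§16.** We come to the case $\rho=1$. Divide $\psi$ by a constant so that it takes the value 1 at the saddles. Then $\psi$ is branched only over $0,1,\infty$, and all four $u_i$ lie over these points. Its degree is unbounded. The aim is to describe the series by a figure of bounded size.

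From each saddle $v$ draw the *descending* arcs, which lie over $[0,1]$, and the *ascending* arcs, which lie over $[1,\infty]$. If $\psi$ has ramification index $e$ at $v$, there are $e$ arcs of each kind.

- If $v$ is one of the $u_i$, it is a root of $q_k$ of multiplicity $e$, and each arc is a locally finite cycle.
- Otherwise $v$ is a root of multiplicity $e-1$, and the differences of arcs give $e-1$ cycles of each kind.

Altogether we have at most eight arcs, two descending cycles and two ascending cycles.

*For any exponents $s$ with no $s_i\in\mathbb Z$, on our line or not, each pair of cycles is a basis of the twisted homology.* The complement of the graph $\psi^{-1}[0,1]$ is a union of discs, each punctured at one pole of $\psi$. The monodromy about that pole is nontrivial, so these punctured discs have no locally finite homology. The homology therefore consists of the combinations of edges that have no boundary at the unpunctured vertices. An edge ending at a point over 1 other than a saddle cannot occur in such a combination. What remains is the span of the descending cycles. For the ascending cycles, use $1/\psi$.

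Up to orientation-preserving homeomorphism, there are only finitely many figures formed by the sphere, four labelled points and these arcs. For each type, fix a choice of the cycles and of paths from a base point to the arcs. Let the paths to the arcs at a given saddle run together until they are near it. Continuing $U$ along these paths, we obtain matrices $Y_+(s)$ and $Y_-(s)$, whose columns are the vectors $y$ for the descending and for the ascending cycles.

These matrices are meromorphic in $s$. They satisfy the relation (3) belonging to *every* integer shift of $s$. The transition between the two bases is computed in a cellular chain complex, which depends only on the type and on the numbers $W_i=e^{2\pi is_i}$. Hence
$$Y_+(s)=Y_-(s)\,\mathcal P(W_1,\dots,W_4),\tag{9}$$
where *$\mathcal P$ belongs to a finite list* of rational matrices, each regular and invertible where all $W_i\ne1$.

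**§17.** For the chosen branches, $\log\psi(v_1)-\log\psi(v_2)=2\pi im$ with $m$ an integer; $m=0$ if the saddles coincide. Introduce one more coordinate $\zeta$, and put
$$Z_\pm(s,\zeta)=Y_\pm(s)\operatorname{diag}(1,e^{2\pi i\zeta}).$$
Consider any line of direction $(k,m)$ in the $(s,\zeta)$-space on which no $s_i$ is a constant integer. *On this line, $\operatorname{Ad}Z_\pm$ and its inverse are holomorphic and of polynomial growth for $\pm\operatorname{Re}t\ge0$ and $|t|$ large.*

Take the upper sign. Apart from one common exponential factor, the entries of $Z_+$ are sums of integrals of $\psi^t$ against fixed forms, along arcs where $\psi^t=e^{t\log|\psi|}$ and $|\psi|\le1$. In a half-plane $\operatorname{Re}t\ge T$ they converge at the zeros of $\psi$. A divergence at a saddle is removed by finitely many integrations by parts, at the cost of a power of $t$. So the entries are holomorphic and of polynomial growth in that half-plane.

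With the exponential factor removed, the determinant $\delta$ is not identically zero. The quotient $\delta(t+1)/\delta(t)$ is rational, and by §8 it tends to 1. Divide $\delta$ by a product $\prod_j\Gamma(t+\beta_j)/\Gamma(t+\beta_j')$ that obeys the same recurrence. By Stirling's formula this product behaves like a power of $t$. The quotient is periodic, holomorphic and of polynomial growth, and hence a nonzero constant. So $1/\delta$ also has polynomial growth.

Finally, (3) carries the estimates from $\operatorname{Re}t\ge T$ to $\operatorname{Re}t\ge0$ when $|t|$ is large. The lower sign is treated in the same way.

**§18.** Let $R$ be a transformation between two non-summable series with $\rho=\tilde\rho=1$. Write $\Xi=(s,\zeta,\tilde s,\tilde\zeta)$. The two series together define the line
$$\Xi_0+t\kappa,\qquad \Xi_0=(\alpha,0,\tilde\alpha,0),\quad\kappa=(k,m,\tilde k,\tilde m).$$
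On this line $\operatorname{Ad}(\tilde Z_\pm^{-1}RZ_\pm)$ is periodic by (4), and hence constant by §17. So there are $h_\pm\in PGL_2(\mathbb C)$ such that, up to scalars,
$$R=\tilde Z_+h_+Z_+^{-1}=\tilde Z_-h_-Z_-^{-1}.\tag{10}$$
The second equality says that $\tilde Ph_+$ is proportional to $h_-P$, where $P=Z_-^{-1}Z_+$ is the connection matrix in Birkhoff's sense.

Use (9) and clear the powers of $1-W_i$ and $1-\tilde W_i$. The proportionality then amounts to the vanishing of finitely many sums
$$\sum_{\omega\in\Sigma}c_\omega\,e^{2\pi i\,\omega\cdot\Xi}.\tag{11}$$
The coefficients depend on $h_\pm$. But *$\Sigma$ can be taken to be one finite set of integer vectors for all pairs of series.*

I apply the familiar device of vanishing subsums. Group the terms of (11) according to the value of $\omega\cdot\kappa$. Since (11) vanishes on the line, each group vanishes at $\Xi_0$. Let $\Lambda$ be the lattice of integer directions $\eta$ in the $\Xi$-space such that
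$$(\omega-\omega')\cdot\eta=0\quad\text{whenever }\omega,\omega'\in\Sigma\text{ and }(\omega-\omega')\cdot\kappa=0.$$
Moving in a direction $\eta\in\Lambda$ multiplies all the terms of a group by the same factor. So the second equality in (10) holds at every point $\Xi_0+t\kappa+r\eta$ where its two sides are defined.

The lattice $\Lambda$ contains $\kappa$, and it is determined by a subset of $\Sigma\times\Sigma$. *Only finitely many lattices $\Lambda$ can therefore occur.*

**§19.** Fix $\eta\in\Lambda$, and let $R(t,r)$ be the common value of the two right-hand expressions in (10) at $\Xi_0+t\kappa+r\eta$. It satisfies (4) for the shift of $t$ and also for the shift of $r$, because $Z_+$ and $\tilde Z_+$ satisfy both recurrences.

For almost all $r$, the first expression has polynomial growth in the right half of the $t$-plane, and the second in the left half. So $R(t,r)$ is rational in $t$.

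Moreover, the first series remains non-summable for almost all $r$. Otherwise one iterate of (3) would have an invariant line of bounded degree for infinitely many $r$. It would then have an invariant line over $K(t)$, for some finite extension $K$ of $\mathbb C(r)$. Choose a polynomial generator whose coefficients are integral at a place of $K$ above $r=0$ and do not all vanish there. Its reduction spans an invariant line at $r=0$, contrary to our assumption.

By §7, then, $R(t,r)$ is rational in both variables. *For almost all fixed $t$ it is a transformation with $r$ as the free parameter.*

**§20.** For each lattice $\Lambda$ that occurs, choose once and for all a vector $\eta\in\Lambda$ whose $s$-component $k_\eta$ is not zero. This is possible because $\kappa\in\Lambda$. Define
$$\mathcal E=\{x\ne0,1:\ \rho_{k_\eta}(x)=1\text{ for one of the chosen vectors }\eta\}.$$
By §9 this is a finite set of algebraic numbers.

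Suppose that the first argument $x_0$ in §18 is not in $\mathcal E$, and take the chosen vector $\eta$ of its lattice. For almost all $t$, the first line in the direction $\eta$ is non-elementary, since the original line is. On it we have $\rho_{k_\eta}(x_0)\ne1$. By §10 the second system in this direction is not the identity. Its direction is therefore nonzero, its line is likewise non-elementary, and the transformation of §19 is split.

Now §12 supplies a curve $C$ through $(x_0,\tilde x_0)$. It is defined by (7) for the direction $\eta$, so it depends on $t$ only through the numbering of the saddles. One and the same curve therefore serves for uncountably many $t$.

Take any loop on $C$ that avoids the singular points of $C$ and of the two equations. The traces of the two adjoint monodromies along it are entire functions of $(t,r)$. They agree for uncountably many $t$ and, for each of these, for almost all $r$. So they agree identically, and in particular at $r=0$. Dense representations in $PGL_2$ with equal adjoint characters are conjugate. Hence the original two series satisfy (M), and they are classically related.

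The same reasoning applies to $R^{-1}$. *If non-summable series are joined by a transformation but are not classically related, both arguments lie in $\mathcal E$.*

**§21.** We can now pass to arbitrary polynomial relations. Let $F_1,\dots,F_N$ be non-summable series, and suppose that the $F_i$ and $F_i'$ are algebraically dependent over $\mathcal G$. By §5 there is a nonzero polynomial $Q$ with $Q(y_1,\dots,y_N)=0$, whose coefficients are polynomials in finitely many Gamma products $\gamma_l$.

Rescale $t$ so that each $\gamma_l$ satisfies a first-order recurrence of step 1, and so that the direct sum of all the systems has connected Galois group $\mathbf G$. Restrict to $t_0+\mathbb N$. Choose $t_0$ so that on this progression everything is finite, the systems are invertible, and the $y_i$, the $\gamma_l$ and some coefficient of $Q$ never vanish. Complete each $y_i$ to a fundamental matrix of sequences $Y_i$.

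The commutator subgroup of $\mathbf G$ fixes the $\gamma_l$. It lies in $SL_2^N$ and maps onto each factor. If it were all of $SL_2^N$, applying it to the relation would give $Q(Y_1e_1,\dots,Y_Ne_N)=0$ for all nonzero constant vectors $e_i$. As the $Y_i$ are invertible, all coefficients of $Q$ would vanish, which they do not.

By the lemma of Goursat, Kolchin and Ribet, a closed subgroup of $SL_2^N$ that maps onto every pair of factors is the whole group. So for some $i\neq j$ the image in $PGL_2\times PGL_2$ is the graph of conjugation by an element $h$. This graph is its own normalizer, so it is also the image of $\mathbf G$. Thus $\operatorname{Ad}(Y_jhY_i^{-1})$ is invariant under $\mathbf G$, and hence rational. That is, *two of the series are joined by a transformation*, after the rescaling of $t$. The rescaling does not affect whether they are classically related.

Conversely, if (4) holds, then $\det(Ry,\tilde y)$ satisfies a first-order recurrence with multiplier $\mu\det\tilde A$. So it lies in $\mathcal G$, and this is an algebraic relation.

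**§22.** To see that exceptions exist, take
$$(a,b,c)=(-t,\ 3t+1,\ 6t+2).$$
Then $\psi=\psi_x=u^3(1-u)^3(1-xu)$, $\langle l_3\rangle=\int\psi^t\,du$ and $q_k=3-(6+4x)u+7xu^2$.

Let $x=\xi=(11+\sqrt{-7})/16$, a root of $8x^2-11x+4$. The saddles are distinct. Division of $\psi_\xi$ by $q_k$ leaves the constant remainder
$$\lambda=\frac{27\sqrt{-7}\,(1-\xi)^2}{7^4\,\xi^3}.$$
So $\psi_\xi/\lambda$ has ramification $(3,3,1)$ over 0 and $(2,2,1,1,1)$ over 1. There are exactly two plane trees with these valencies, and they are mirror images. Hence $\psi_\xi/\lambda$ and $\psi_{\bar\xi}/\bar\lambda$ are, in some order, polynomials $f$ and $f^*$ with monodromy
$$f:\ (123)(456),\ (34)(57);\qquad f^*:\ (123)(456),\ (34)(67).$$

The two permutations of $f$ preserve the Fano plane with lines
$$T_1,\dots,T_7=126,\ 234,\ 135,\ 147,\ 257,\ 367,\ 456,$$
and they act on these lines by the two permutations of $f^*$. Such pairs of polynomials are known from the work of Birch, Cassels and Fried on Davenport's problem, and the next step is borrowed from there.

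Let $w_j(\tau)$ and $w_j^*(\tau)$ be the branches of the inverse functions on $0<\tau<1$. The sums $\sum_{j\in T_l}w_j$ are permuted as the $w_l^*$ are, so they are the values of one rational function at the $w_l^*$. This function has no finite pole and grows at most linearly. Thus
$$\sum_{j\in T_l}w_j=\beta w_l^*+\beta',$$
and $\beta\ne0$ because the incidence matrix is invertible. Put $\delta_1=w_3-w_4$, $\delta_2=w_5-w_7$, $\delta_1^*=w_3^*-w_4^*$ and $\delta_2^*=w_6^*-w_7^*$. Subtraction gives
$$\beta\delta_1^*=\delta_1+\delta_2,\qquad\beta\delta_2^*=\delta_1-\delta_2.\tag{12}$$
The integrals $\int_0^1\tau^t\,d\delta_j$ are the values of $\int f^t\,du$ on the two descending cycles, and likewise for $f^*$.

**§23.** Let $z_1=w_3(0)$ and $z_2=w_4(0)=w_5(0)$ be the triple zeros of $f$, and let $z_3=w_7(0)$ be its simple zero. Multiply the differential of the first equation in (12) by $\tau^n$ and integrate. Use $n=0$ to eliminate $\beta$. We find that the mean of $(f^*)^n$ over $[0,1]$ equals the mean of $f^n$ over the segment from $z_1$ to $z_3$.

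Here $z_1$ is 0 or 1, and evaluation at $n=1$ shows that it is 0. Taking complex conjugates if necessary, and using $1/\bar\xi=2\xi$, we obtain
$$\lambda^{-n}\int_0^1u^{3n}(1-u)^{3n}(1-\xi u)^n\,du=(\bar\xi^{\,3}\bar\lambda)^{-n}\int_0^1u^{3n}(1-u)^n(1-2\xi u)^{3n}\,du .$$
Since $\bar\xi^{\,3}\bar\lambda/\lambda=1-\xi$, this is formula (1). For $n=1$ both sides of (1) equal $(49-13\sqrt{-7})/1792$.

**§24.** These two series, at $\xi$ and $\bar\xi$, are not summable. By complex conjugation it suffices to treat the one belonging to $f$. If it were summable, some nonzero combination of $\langle l_3\rangle$ and $\langle l_1\rangle$ with coefficients in $\mathbb C[t]$ would satisfy a two-term recurrence of some step $n$, on both cycles.

On at least one cycle this combination is nonzero. Remove the exponential factor and integrate by parts. It becomes the Mellin transform of a nonzero function $g(w_3)-g(w_4)$ or $g(w_5)-g(w_7)$, with $g$ rational. There are no boundary terms at $\tau=1$, since only half-odd powers of $1-\tau$ occur.

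This function would be killed by an operator $\tau^nQ_1(\tau\partial_\tau)-Q_2(\tau\partial_\tau)$, whose leading coefficient has at most a simple zero at $\tau=1$. By Pochhammer's theorem, the solutions holomorphic at such a point have codimension at most 1. On the other hand, the monodromy group of $f$ is the doubly transitive group of order 168. So the conjugates of our function span its irreducible representation of dimension 6, in which the fixed space of $(34)(57)$ has codimension 2. This is a contradiction.

In particular, each of the two systems (3) is equivalent to the scalar second-order recurrence for $\langle l_3\rangle$. By (12), these two recurrences coincide once the factors $\lambda^t$ and $\bar\lambda^t$ are removed. So the series are joined by a transformation.

They are not classically related. The exponent differences are $6t+1,\ 4t+1,\ 4t+1$, and these fit no row of degree at least 3 in §6. None of them is constant, so $\varphi$ and $\tilde\varphi$ would both have degree 1 or both have degree 2. Either case requires $\bar\xi=\xi$ or $\bar\xi=\xi/(\xi-1)$. The first is false, and so is the second, because $|\xi-1|\ne1$.

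**§25.** Some questions remain open here. The construction of $\mathcal E$ uses only finitely many figures, matrices and lattices, but I have not carried out the enumeration, and I do not know the smallest admissible set. I have not classified the transformations at the arguments in $\mathcal E$. Nor does the method say anything about irrational slopes, or about numerical identities with no free parameter.

## Theorem

**§26.** *There is a finite set $\mathcal E$ of algebraic numbers with the following property. Let*
$$F_i(t)=F\bigl(a_i(t),b_i(t);c_i(t);x_i\bigr),\qquad i=1,\dots,N,$$
*where the parameters move on non-elementary lines with arbitrary rational slopes and arbitrary complex constant terms, and the arguments $x_i\neq0,1$ are fixed. Suppose that none of the series is summable, and that $x_i\in\mathcal E$ for at most one index $i$. Then the $2N$ functions*
$$F_1,\ F_1',\ \dots,\ F_N,\ F_N'$$
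*are algebraically dependent over the field $\mathcal G$ generated by Gamma products if and only if two of the series are classically related, in the sense of §6.*

*Every set $\mathcal E$ with this property contains $(11+\sqrt{-7})/16$ and its conjugate.*

The necessity of a classical relation follows from §§14, 20 and 21, and its sufficiency from §§15 and 21. The last assertion follows from §§21 and 24.

**§27.** *If none of the ratios $\rho_i$ of critical values is a root of unity, then none of the series is summable, and the conclusion of §26 holds without reference to $\mathcal E$. This is so, in particular, when the arguments are transcendental.*

*Moreover, every transformation at a single pair of arguments with $\rho\ne1$ extends to a transformation with variable argument, along the algebraic curve*
$$\frac{\psi(v_1)}{\psi(v_2)}=\frac{\tilde\psi(\tilde v_1)}{\tilde\psi(\tilde v_2)} .$$

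The first part follows from §§9, 11, 14, 15 and 21, and the second from §§10 and 12.
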